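# Exact ground states and a critical end point for a Bose-Einstein condensate in an atom-optomechanical system with global non-uniform interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a condensate coupled to a membrane in a distant cavity, including the non-uniform atom-atom interaction mediated by the reflected light. We solve the mean-field ground-state problem in two limits, without a variational ansatz. For point-like wave packets we obtain the positions, the occupations and the first-order phase boundary for any number of sites. In the thermodynamic limit we keep the kinetic energy and the contact interaction, and show that the envelope equations are integrable at every lattice depth. In this limit the lattice is always shifted, and contact repulsion makes the density decrease away from the cavity. For a dilute gas, a weak global interaction produces no phase transition at all. In a deep lattice of depth $V$, the first-order line terminates at a critical point $\Gamma_c\simeq2\sqrt2\,V^{3/4}\omega_R^{1/4}$, where $\Gamma$ is the interaction strength and $\omega_R$ the recoil energy.

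## I. Introduction

Light scattered by cold atoms couples them over long distances and can organize them into ordered patterns [1]. In one dimension, this back-action changes the period of an optical lattice [2,3], arranges atoms along a waveguide [4], and can crystallize a condensate together with the light [5].

Hybrid atom-optomechanical systems add a mechanical element. A membrane sits in a cavity, and the reflected beam traps atoms outside it [6,7]. Mann *et al.* predicted a continuous transition in which the membrane and the lattice shift together [8]. Their analysis neglected the light-mediated interaction between the atoms, as did later work on a two-component version [9].

Cheng *et al.* derived this interaction and showed that it breaks the Z$_2$ symmetry [10]. From simulations and trial states they found a density-wave order (DWO), with shortened spacings and occupations that grow away from the cavity. They also concluded that an arbitrarily weak interaction makes the transition out of the unshifted lattice order (LO) first order. They estimated the packet positions with an equal-spacing ansatz, and located the phase boundary numerically away from weak coupling.

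In this work we determine the global minimizers of their energy. For point-like packets, we prove their picture and give it in closed form. We then show that two of its features change once the packets have a finite width and the lattice is long. The occupation gradient reverses, and at weak interaction the transition becomes an analytic crossover, separated from the first-order line by a critical point.

Section II states the model. Section III treats point-like packets, and Sec. IV the thermodynamic limit. Section V gives the phase diagram, and Sec. VI concludes. The proofs are in the appendices.

## II. Model and mean-field energy

We set $\hbar=1$ and measure $z$ in units of the inverse laser wave number. The condensate fills $L$ lattice periods, $0\le z\le\ell=\pi L$, between hard walls, with the cavity on the left. With $n=|\varphi|^2$ and $\int n\,dz=1$, the energy per atom is [10]

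$$
E=\int_0^\ell\Big[\omega_R|\varphi'|^2+\frac g2n^2+Vn\sin^2z\Big]dz-\frac\Lambda2\kappa^2-\Gamma\iint_{z<z'}n(z)n(z')\sin^2z\,\sin2z'\,dz\,dz' .\tag{1}
$$

Here $\kappa=\int n\sin2z\,dz$ is proportional to the membrane displacement and serves as the order parameter. Our $g,\Lambda,\Gamma$ are the $\tilde g,\tilde\Lambda,\tilde\Gamma$ of Ref. [10]. The sign of the last term follows the equation of motion and the wave-packet energies given there. We assume $V,g,\Lambda\ge0$ and $\Gamma>0$.

Adding the variational inequalities for ground states at two values of $\Lambda$ shows that $\kappa^2$ is nondecreasing in $\Lambda$.

## III. Exact ground state of point-like wave packets

We first set $\omega_R=g=0$ and minimize over all probability distributions on $[0,\ell]$. The dropped terms are nonnegative and the others are weakly continuous in $n$. This problem therefore describes the limit $\omega_R,g\to0$ at fixed $L$. Define

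$$
\nu^2=\frac{1-L^{-2}}3,\qquad D(\lambda)=\lambda-\frac{\Gamma^2}4\Big(\frac1{\lambda-2\Lambda}+\frac{\nu^2}\lambda\Big),\qquad\lambda>2\Lambda .\tag{2}
$$

The function $D$ is increasing and concave, and has a single zero $\lambda_0$.

**Result 1.** *If $V>\lambda_0$, the ground states are the distributions supported on the points $j\pi$ (LO), and $E=0$. If $V<\lambda_0$, the ground state is unique and consists of $L$ packets (DWO), with positions and occupations*

$$
z_j=(j-1)\pi+\operatorname{arccot}u_j,\qquad n_j=\frac{1+u_j^2}{L\,D'(\lambda)},\qquad u_j=\frac\Gamma2\Big(\frac1{\lambda-2\Lambda}+\frac{2j-1-L}{L\lambda}\Big).\tag{3}
$$

*Here $\lambda>\lambda_0$ is the unique root of $2D(\lambda)=(\lambda-V)D'(\lambda)$, and the energy is $-(\lambda-V)/[2D'(\lambda)]$. If $V=\lambda_0$, LO coexists with the state (3) at $\lambda=V$.*

The proof is in Appendix A. The $u_j$ are positive and increasing, so every spacing is below $\pi$ and the occupations grow with $j$. The condition $D(V)=0$ gives the entire first-order line,

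$$
\Lambda_t=\frac V2-\frac{V\Gamma^2}{2(4V^2-\nu^2\Gamma^2)},\qquad0<\Gamma\le\frac{2V}{\sqrt{1+\nu^2}} .\tag{4}
$$

Across it, $\kappa$ jumps from $0$ to $\Gamma/[(V-2\Lambda_t)D'(V)]$.

For the global interaction alone, $V=\Lambda=0$, we find

$$
\cot z_j=\frac{2j-1}{\sqrt{4L^2-1}},\qquad n_j=\frac3{4L\sin^2z_j},\qquad E=-\frac{3\Gamma}8\sqrt{1-\frac1{4L^2}} .\tag{5}
$$

For $L=2$ this gives $(n_1,n_2)=(2/5,3/5)$ and $(z_1,z_2)-\pi\approx(-0.58,0.29)\pi$, which are the values found numerically in Ref. [10]. For large $L$ the spacing does not become uniform. At the middle of the lattice, the equal-spacing estimate is off by $\arctan\frac12-\frac\pi8\approx0.07$.

## IV. Effects of the kinetic energy and the contact interaction

We now fix $\omega_R>0$, $V$, $\Lambda$ and $\Gamma$, and take the thermodynamic limit

$$
L\to\infty,\qquad g\to\infty,\qquad g/\ell\to\bar g\in[0,\infty).
$$

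Since $g$ is proportional to the atom number, $\bar g>0$ corresponds to a fixed density. We call $\bar g=0$ the dilute limit.

Let $t=z/\ell$ be the slow coordinate. Let $\rho(t,z)$ be a local density, $\pi$-periodic in $z$. An overbar denotes the average over one period, and $\int_0^1\bar\rho\,dt=1$. Define

$$
\mathcal E_{\bar g}=\int_0^1\overline{\omega_R(\partial_z\sqrt\rho)^2+\tfrac{\bar g}2\rho^2+V\rho\sin^2z}\;dt-\frac\Lambda2\kappa^2-\Gamma\iint_{t<t'}\overline{\rho(t)\sin^2z}\;\;\overline{\rho(t')\sin2z}\;dt\,dt',\tag{6}
$$

with $\kappa=\int\overline{\rho\sin2z}\,dt$.

**Result 2.** *The ground-state energy of (1) converges to $\min\mathcal E_{\bar g}$. Along subsequences, $\kappa$ converges to its value in a minimizer. For $\bar g>0$, the locally averaged density converges in $L^2$ to that minimizer.*

The proof is in Appendix B. To describe the minimizers, we label positions by the fraction $s=\int_0^t\bar\rho\,dt$ of atoms closer to the cavity, and write $C+iS=\overline{\rho e^{2iz}}/\bar\rho$. A dot denotes $d/ds$.

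Let $m(R)$ be the chemical potential of the periodic ground state in the potential $-R\cos2z$, at a fixed pressure $P=\frac{\bar g}2\overline{\rho^2}$. Its contrast is $c(R)=\langle\cos2z\rangle=-m'(R)$. For $\bar g=0$, $m$ is the lowest Mathieu eigenvalue, familiar from the bosonic Hamiltonian mean-field model [11]. In that case the energy fixes the state only as a function of $s$.

**Result 3.** *In every minimizer, the atoms at $s$ occupy the ground state of a local lattice*

$$
W\sin^2z-B\sin2z=\frac W2-R\cos2(z-\theta),\tag{7}
$$

*so that $C+iS=c(R)e^{2i\theta}$. The coefficients obey*

$$
\dot W=\Gamma S,\qquad\dot B=\frac\Gamma2(1-C),\qquad W(1)=V,\qquad B(0)=\Lambda\kappa,\qquad\kappa=\int_0^1S\,ds .\tag{8}
$$

*Both $P$ and $\mu=R\cos2\theta+m(R)$ are independent of $s$, and*

$$
\frac{\Gamma s}2=\int_{R(0)}^{R(s)}\frac{R\,dR}{\sqrt{R^2-[\mu-m(R)]^2}} .\tag{9}
$$

*For $\bar g>0$, the pressure is fixed by $\int_0^1ds/\bar\rho=1$. Moreover:*

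1. *$S>0$ for $s>0$, and hence $\kappa>0$.*
2. *The local depth $R$ increases strictly with $s$.*
3. *For $\bar g>0$, the mean density $\bar\rho$ decreases strictly with $s$.*

The proof is in Appendix C. Statement 1 excludes an unshifted phase at any depth. Statement 3 is opposite to the trend in Eq. (3), so the point-packet and thermodynamic limits do not commute. Deeper wells compress the packets, and at equal pressure they hold fewer atoms.

Equations (8) also give $\dot\theta=\Gamma(\cos2\theta-c)/(4R)$. The lattice is thus compressed where $\cos2\theta<c$ and stretched where $\cos2\theta>c$. Stretching is impossible for point-like packets, which have $c=1$.

## V. Phase diagram

We turn to the dilute limit and set $\eta=\sqrt{\omega_R/V}$ and $c_V=c(V/2)$.

**Result 4.** *Let $\bar g=0$, and suppose that*

$$
V\le8\omega_R\qquad\text{or}\qquad\Gamma\le V\sqrt{1-c_V^2} .\tag{10}
$$

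*Then the ground state is unique and analytic in $\Lambda$ for all $\Lambda\ge0$. The second condition holds whenever $\Gamma\le V\sqrt{2\eta/(1+2\eta)}$. On any bounded range of $\Lambda$, uniqueness and analyticity persist for sufficiently small $\bar g>0$.*

The proof is in Appendices D and E. A weak global interaction therefore removes the continuous transition of Ref. [8], and does not make it first order. In deep lattices we can locate the point where a true transition sets in.

**Result 5.** *Let $\bar g=0$ and fix $G_{\max}>\sqrt8$. For sufficiently small $\eta$ there is a critical point*

$$
\Gamma_c=[1+o(1)]\sqrt{8\eta}\,V,\qquad\Lambda_c=\frac V2-[1+o(1)]\,\eta V,\tag{11}
$$

*with the following properties. For $0<\Gamma<\Gamma_c$, the ground state is unique and analytic for all $\Lambda\ge0$. For $\Gamma_c<\Gamma\le G_{\max}\sqrt\eta\,V$, there is exactly one first-order transition, with location and jump*

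$$
\Lambda_t=\frac V2-\frac{\Gamma^2}{8V}+o(\eta V),\qquad(\Delta\kappa)^2=\frac{\Gamma^2}{V^2}-8\eta+o(\eta).\tag{12}
$$

*If instead $0<\Gamma<\sqrt3\,V$ is held fixed, a jump occurs for all small $\eta$, and its location tends to Eq. (4) with $\nu^2=1/3$.*

The proof is in Appendix F. The leading equation of state derived there is the stationarity condition of

$$
E_{\rm L}(\kappa)=\frac V{16}\kappa^4-\frac\Gamma8\kappa^3+\frac12\Big[\frac V2(1+\eta)-\Lambda\Big]\kappa^2-\frac{\Gamma\eta}4\kappa .\tag{13}
$$

The cubic term is the one identified in Ref. [10]. The linear term comes from zero-point motion, which gives $\langle\sin^2z\rangle\simeq\eta/2$ even for centered packets. It acts as a field on $\kappa$ and rounds the transition. Since $\Gamma_c/V$ scales only as $(\omega_R/V)^{1/4}$, the crossover region stays wide even in deep lattices.

## VI. Experimental consideration and conclusion

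At the depth $V=200\,\omega_R$ used in Ref. [10], Result 4 excludes a transition in the dilute limit for $\Gamma\le70\,\omega_R$.

There is also a bound that holds at every depth. The function $V\sqrt{2\eta/(1+2\eta)}$ increases with $V$, and equals $8(\sqrt2-1)^{1/2}\omega_R$ at $V=8\omega_R$. Hence the dilute system has no transition at any $V$ or $\Lambda$ if

$$
0<\Gamma\le8(\sqrt2-1)^{1/2}\,\omega_R\approx5.1\,\omega_R .
$$

The estimate $\Gamma\approx4.95\,\omega_R$ for $^{87}$Rb in Ref. [10] lies just below this value.

These numbers refer to the dilute thermodynamic limit of the mean-field energy (1), which omits optical noise and heating. The simulations of Ref. [10], with $L=11$ and $g=10\,\omega_R$, belong to neither of our two limits. For strong contact interaction, or for intermediate depths outside (10), Result 3 determines the candidate states, but we have not classified the transitions.

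In summary, we have found the exact point-packet ground state for every lattice size and reduced the thermodynamic limit to a quadrature. The finite width of the packets leads to a critical end point and, together with contact repulsion, reverses the density gradient. These effects would show up in the membrane displacement and in the density envelope, respectively.

## Appendix A: Minimization for point-like packets

For the cell $[(j-1)\pi,j\pi]$, define

$$
x_j=\int n\sin^2z,\qquad y_j=\int n\sin z\cos z,\qquad u_j=y_j/x_j,\qquad\xi_j=\sum_{i<j}x_i+\frac{x_j}2 .
$$

Cells with $x_j=0$ do not contribute. Put $X=\sum x_j$ and $Y=\sum y_j=\kappa/2$. If $X=0$, then $E=0$, so assume $X>0$.

With $z_<=\min(z,z')$ and $z_>=\max(z,z')$, we have

$$
\sin^2z_<\sin2z_>=\sin z\sin z'\,[\sin(z+z')-\sin|z-z'|].
$$

Within one cell, $\sin z\sin z'\sin|z-z'|\ge0$. The interaction inside cell $j$ is therefore at least $-\Gamma x_jy_j$. Adding the terms between cells gives

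$$
E\ge VX-2\Lambda Y^2-2\Gamma\sum_jx_ju_j\xi_j .\tag{A1}
$$

The Cauchy-Schwarz inequality in each cell gives $\sum x_ju_j^2\le\int n\cos^2z=1-X$. With $Z=\sqrt{X-X^2-Y^2}$, it follows that

$$
\sum_jx_j\Big(u_j-\frac YX\Big)^2\le\frac{Z^2}X,\qquad\sum_jx_j\Big(\xi_j-\frac X2\Big)^2=\frac{X^3-\sum_jx_j^3}{12}\le\frac{\nu^2X^3}4 .\tag{A2}
$$

Since $\sum x_j\xi_j=X^2/2$, a second application of Cauchy-Schwarz yields

$$
E\ge F\equiv VX-2\Lambda Y^2-\Gamma X(Y+\nu Z),\qquad X^2+Y^2+Z^2=X .\tag{A3}
$$

This is a quadratic function on a sphere, which we minimize by the standard trust-region method [12]. Put $a=\Gamma/[2(\lambda-2\Lambda)]$ and $b=\Gamma\nu/(2\lambda)$, so that $D'=1+a^2+b^2$. For any $\lambda>2\Lambda$, on the sphere,

$$
F=(\lambda-2\Lambda)(Y-aX)^2+\lambda(Z-bX)^2+D(\lambda)X^2-(\lambda-V)X .\tag{A4}
$$

If $V>\lambda_0$, take $\lambda=V$. Then $F>0$ for $X>0$.

If $V=\lambda_0$, the same choice gives $F\ge0$. For $X>0$, equality holds only at

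$$
(X,Y,Z)=(1,a,b)/D' .\tag{A5}
$$

If $V<\lambda_0$, the function $2D-(\lambda-V)D'$ is negative at $\lambda_0$ and tends to $+\infty$. Its derivative $D'-(\lambda-V)D''$ is positive for $\lambda\ge\lambda_0$, so it has one root there. At this root, the right side of (A4) has its unique unconstrained minimum at (A5). That point lies on the sphere, and there $F=-(\lambda-V)/(2D')$.

It remains to identify the cases of equality. Equality in the first part of (A2) requires one packet per occupied cell, at $\cot z_j=u_j$, and no mass at the points $j\pi$. For $L\ge2$ we have $Z>0$. Equality in (A3) then also requires $x_j=X/L$ and

$$
u_j-a=\frac{2b}{\nu X}\Big(\xi_j-\frac X2\Big).
$$

For $L=1$, simply $u_1=a$. With $n_j=x_j(1+u_j^2)$, these conditions give Eq. (3). That state is normalized and also saturates (A1), which proves Result 1.

## Appendix B: The thermodynamic limit

**Dilute functional.** For $\bar g=0$, define $T(c)=\sup_R[m(R)+Rc]$. By the Rayleigh-Ritz principle, $T(c)$ is the least kinetic energy per atom at contrast $c<1$, and the Mathieu ground state attains it. The function $T$ is convex and increasing, and $T'(c(R))=R$. In the variable $s$, minimizing (6) is thus equivalent to minimizing

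$$
\mathcal E_0=\int_0^1\Big[T\big(\sqrt{C^2+S^2}\big)+\frac V2(1-C)\Big]ds-\frac\Lambda2\kappa^2-\frac\Gamma2\iint_{s<s'}[1-C(s)]S(s')\,ds\,ds' .\tag{B1}
$$

In (6) and (B1), the local terms are convex and lower semicontinuous. The nonlocal terms have bounded kernels and are weakly continuous. Sequences of bounded energy are weakly compact in $L^2$, in the variable $\rho$ for $\bar g>0$ and in $(C,S)$ for $\bar g=0$. Minimizers therefore exist.

**Lower bound.** We use a sliding version of IMS localization. For an integer $M\ge2$, let $\chi(z)=\sqrt{2/(\pi M)}\cos(z/M)$ on $|z|\le\pi M/2$, and zero elsewhere. Then

$$
\int\chi^2=1,\qquad\int\chi'^2=M^{-2},\qquad\pi\sum_j\chi^2(z+j\pi)=1 .
$$

Extend $\varphi$ by zero and define the locally averaged density

$$
r(v,z)=\pi\sum_j\chi^2(z+j\pi-v)\,n(z+j\pi).
$$

The window center $v$ ranges over an interval of length $\ell'=\ell+\pi M$. For every $\pi$-periodic $f$, we have $\int\overline{rf}\,dv=\int nf\,dz$. The normalization, $\kappa$ and the lattice energy are therefore unchanged. The Cauchy-Schwarz and Jensen inequalities give

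$$
\int\overline{(\partial_z\sqrt r)^2}\,dv\le\int|\varphi'|^2dz+M^{-2},\qquad\int\overline{r^2}\,dv\le\int n^2dz .
$$

Replacing the ordering $z<z'$ by $v<v'$ affects only pairs with $|z-z'|<\pi M$. This changes the interaction by at most $2\pi M\Gamma\int n^2dz$.

Rescale $v$ to $t\in[0,1]$ and put $\rho=\ell'r$. For $g\ge4\pi M\Gamma$ we obtain

$$
E[\varphi]\ge\mathcal E_{g'}[\rho]-\frac{\omega_R}{M^2},\qquad g'=\frac{g-4\pi M\Gamma}{\ell+\pi M}.\tag{B2}
$$

Let $M\to\infty$ with $M/L\to0$ and $M\Gamma/g\to0$. Then $g'\to\bar g$, and compactness gives $\liminf E\ge\min\mathcal E_{\bar g}$.

**Upper bound.** Appendix C shows that a minimizer $\rho$ is smooth and positive. For $\bar g=0$ we choose $t=s$. Take $\varphi=\sqrt{\rho(z/\ell,z)/\ell}$, cut it off over one period at each wall, and normalize it. Averaging over the fast variable gives $E\to\mathcal E_{\bar g}[\rho]$.

The two bounds show that weak limits of ground states are minimizers, and $\kappa$ is weakly continuous. For $\bar g>0$, convergence of the energy also forces convergence of the $L^2$ norms, so the convergence is strong. This proves Result 2.

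## Appendix C: Envelope equations and density profile

**First integrals.** A minimizer also minimizes the convex functional obtained by linearizing the nonlocal terms around it. The linearized potential is (7), with

$$
W(t)=V-\Gamma\int_t^1\overline{\rho\sin2z}\,dt',\qquad B(t)=\Lambda\kappa+\Gamma\int_0^t\overline{\rho\sin^2z}\,dt' .\tag{C1}
$$

For $\bar g>0$, introduce a multiplier $\mu$ for the normalization. The problem then separates in $t$, and $\psi=\sqrt\rho$ minimizes

$$
\overline{\omega_R\psi'^2+(W\sin^2z-B\sin2z-\mu)\psi^2+\tfrac{\bar g}2\psi^4}.
$$

Call the minimum $-P(W,B,\mu)$. Strict convexity in $\rho$ makes the minimizer unique and $P$ continuously differentiable. Scaling $\psi$ shows that $P=\frac{\bar g}2\overline{\rho^2}$. Equation (C1) becomes

$$
\frac{dW}{dt}=\Gamma\,\partial_BP,\qquad\frac{dB}{dt}=-\Gamma\,\partial_WP .
$$

This flow conserves $P$. We have $P>0$, since otherwise $\rho$ would vanish identically.

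Hence $\psi>0$ at every $t$. The linearized Gross-Pitaevskii operator $\mathcal L$ of the cell is positive, because $\mathcal L-2\bar g\psi^2$ annihilates $\psi$. So $\psi$ depends smoothly on the parameters. The identity $dP=\bar\rho\,(d\mu-\frac12dW+c\,dR)$ gives

$$
\mu=\frac W2+m(R,P),\qquad\partial_Rm=-c,\qquad\partial_Pm=1/\bar\rho .\tag{C2}
$$

Changing the variable from $t$ to $s$ yields (8).

For $\bar g=0$, linearizing (B1) gives the Mathieu ground state at each $s$, and (8) follows directly. Differentiation then shows that $W/2+m(R)$ is constant.

In both cases $R^2=W^2/4+B^2$, and (8) implies

$$
\frac d{ds}R^2=\Gamma B .\tag{C3}
$$

**Shape of a cell.** Center the cell at $\theta=0$ and let $R>0$. By uniqueness, $\psi$ is even about $0$ and about $\pi/2$. Differentiating its equation gives $\mathcal L\psi'=-2R\psi\sin2z$, with $\psi'(0)=\psi'(\pi/2)=0$. The operator $\mathcal L$ is positive with these Dirichlet conditions, also when $\bar g=0$. The maximum principle gives $\psi'<0$ on $(0,\pi/2)$, and hence $0<c<1$.

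**Statements 1 and 2.** Suppose $S<0$ on a set of positive measure, and reflect $z\to-z$ in those cells. The local terms are unchanged, $\kappa^2$ does not decrease, and the last term of (6) strictly decreases. This is impossible for a minimizer, so $S\ge0$ and $B(0)\ge0$.

Since $\dot B>0$, both $B$ and $S=cB/R$ are positive for $s>0$. Equation (C3) now gives statement 2. Combined with $B^2=R^2-(\mu-m)^2$, it gives Eq. (9).

**Statement 3.** Let $f=\partial_\mu\ln\psi$ at fixed $R$ and $W$. The cell equation gives

$$
-\omega_R(\psi^2f')'+2\bar g\psi^4f=\psi^2 .
$$

Divide by $\psi^4$ and differentiate. The function $J=\psi^2f'$ vanishes at $0$ and $\pi/2$, and between them it satisfies

$$
-\omega_R(\psi^{-4}J')'+2\bar g\psi^{-2}J=(\psi^{-2})'>0 .
$$

Thus $J>0$, so $f$ increases on $(0,\pi/2)$ while $\cos2z$ decreases. It follows that

$$
\partial_\mu c=2\big(\langle f\cos2z\rangle-\langle f\rangle\langle\cos2z\rangle\big)<0 .
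$$

By (C2), $\partial_R(1/\bar\rho)=-\partial_Pc>0$. Since $P$ is constant and $R$ increases, $\bar\rho$ decreases.

## Appendix D: Three properties of the Mathieu ground state

In this appendix $\bar g=0$ and $H_R=-\omega_R\partial_z^2-R\cos2z$.

**(a) The ratio $R/c(R)$ is nondecreasing, and exceeds $4\omega_R$ for $R>0$.** We use the Lee-Yang theorem for plane rotors [13]. It states that, for $K\ge0$, all zeros of

$$
\mathcal Z(h)=\int\prod_id\phi_i\,\exp\Big[K\sum_i\cos(\phi_{i+1}-\phi_i)+h\sum_i\cos\phi_i\Big]
$$

are purely imaginary. The function $\mathcal Z$ is even and entire of exponential type. As in Ref. [14], Hadamard factorization gives $\mathcal Z(h)=\mathcal Z(0)\prod_j(1+h^2/h_j^2)$ with real $h_j$. Hence $\ln\mathcal Z$ is concave in $h^2$.

Take an open chain of $\beta/\tau$ rotors, with $K=1/(8\omega_R\tau)$ and $h=R\tau$. As $\tau\to0$, the chain at $h=0$ converges to Brownian motion in $\phi=2z$. The Feynman-Kac formula gives $\mathcal Z(h)/\mathcal Z(0)\to\overline{e^{-\beta H_R}1}$.

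Taking $\beta^{-1}\ln$ of this expression and letting $\beta\to\infty$, we find that $-m$ is concave in $R^2$. So $c/R$ is nonincreasing. Perturbation theory gives $c/R\to1/(4\omega_R)$ as $R\to0$. The inequality is strict for $R>0$ because $c/R$ is analytic and not constant.

**(b) $1-c_V^2\ge2\eta/(1+2\eta)$.** Let $w$ be the ground state, with $\overline{w^2}=1$, and put $q=w'/w$. Multiply $(H_R-m)w'=-2Rw\sin2z$ by $w'$ and average. This gives $\omega_R\langle q'^2\rangle=2Rc$.

Also $\langle q'\rangle=-2\langle q^2\rangle$. From $\langle q'\rangle^2\le\langle q'^2\rangle$ we get $\langle q^2\rangle\le\sqrt{R/(2\omega_R)}$. Finally, $c=-\langle q\sin2z\rangle$ gives the usual uncertainty relation for an angle,

$$
c^2\le\langle q^2\rangle\langle\sin^22z\rangle\le\langle q^2\rangle(1-c^2).
$$

At $R=V/2$ this reads $2\eta c_V^2\le1-c_V^2$, which is the claim.

**(c) For $V=1$ and $\eta\to0$, $[1-c(R)]/\eta\to(2R)^{-1/2}$ near $R=1/2$, with all derivatives.** The two lowest eigenvalues of the positive operator $H_R+R$ are asymptotic to $\eta\sqrt{2R}$ and $3\eta\sqrt{2R}$ [15]. Changing $R$ by $\delta R$ is a form-bounded perturbation with relative bound $|\delta R|/R$.

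By analytic perturbation theory [16], $(m+R)/\eta$ is therefore analytic and bounded in a complex disc around $R=1/2$ that does not depend on $\eta$. Vitali's theorem gives convergence to $\sqrt{2R}$ with all derivatives.

## Appendix E: Uniqueness of the ground state

Let $\bar g=0$, and let $(C_0,S_0)$ solve (8) with $B(0)\ge0$. Put $\sigma(s)=R/c(R)$ and $\zeta=1-C_0>0$. Since $\sigma C_0=W/2$ and $\sigma S_0=B$, we have

$$
\sigma\zeta=\sigma-\frac V2+\frac\Gamma2\int_s^1S_0,\qquad\sigma S_0=\Lambda\int_0^1S_0+\frac\Gamma2\int_0^s\zeta .\tag{E1}
$$

By Appendix D(a), $T$ is convex as a function of $c^2$. It therefore lies above its tangent in that variable, which has slope $\sigma/2$. The other terms of (B1) are at most quadratic.

Write any competing state as $C=C_0-\zeta\alpha$ and $S=S_0+S_0\beta$. Stationarity cancels the linear terms, so $\mathcal E_0[C,S]-\mathcal E_0[C_0,S_0]\ge Q$, where

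$$
Q=\frac12\int\sigma(\zeta^2\alpha^2+S_0^2\beta^2)-\frac\Lambda2\Big(\int S_0\beta\Big)^2-\frac\Gamma2\iint_{s<s'}\zeta(s)\alpha(s)S_0(s')\beta(s').
$$

Inserting (E1) gives a ground-state representation of Perron-Frobenius type:

$$
\begin{aligned}
Q={}&\frac12\int\Big(\sigma-\frac V2\Big)\zeta\alpha^2+\frac\Lambda4\iint S_0(s)S_0(s')[\beta(s)-\beta(s')]^2\\
&+\frac\Gamma4\iint_{s<s'}\zeta(s)S_0(s')[\alpha(s)-\beta(s')]^2 .
\end{aligned}\tag{E2}
$$

Consequently, *a solution with $\sigma>V/2$ for all $s>0$ is the unique global minimizer.*

For $V\le8\omega_R$, this criterion always holds by Appendix D(a). For general $V$, it holds whenever $R>c_VV/2$. Indeed, for $R\ge V/2$ we use $c<1$, and for $R<V/2$ we use $c<c_V$.

Put $B_1=B(1)$. Since $B$ increases, (C3) gives $R^2>V^2/4+B_1^2-\Gamma B_1$. A sufficient condition is therefore

$$
B_1^2-\Gamma B_1+\frac{V^2}4(1-c_V^2)\ge0 .\tag{E3}
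$$

This holds for every $B_1$ when $\Gamma^2\le V^2(1-c_V^2)$. Together with Appendix D(b), this proves the uniqueness claims.

**Analyticity.** Integrate (8) backward from $(W,B)=(V,B_1)$. The remaining boundary condition is one analytic equation for $B_1$, namely $B(0)-\Lambda\kappa=0$. If its derivative in $B_1$ vanished, $\partial_{B_1}(C,S)$ would be a nonzero null vector of the second variation of $\mathcal E_0$.

However, the Hessian of $T$ has eigenvalues $\sigma$ and $1/c'(R)\ge\sigma$. The second variation thus dominates the positive form (E2), and has no null vector. Uniqueness and compactness make the ground state continuous in $\Lambda$, and the implicit function theorem makes it analytic.

**Small $\bar g>0$.** Write $P=\bar g\Pi$. For a ground state, $2\Pi=\int\overline{\rho^2}\,dt\ge1$ and

$$
\bar g\Pi\le\min\mathcal E_{\bar g}-\min\mathcal E_0=O(\bar g).
$$

So $\Pi$ stays in a compact subset of $(0,\infty)$, and the ground states converge to the dilute one as $\bar g\to0$.

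The normalized cell function $w=\psi/\sqrt{\bar\rho}$ solves an equation with nonlinearity $\bar g\bar\rho w^3$, where $\bar\rho=(2\Pi/\overline{w^4})^{1/2}$. It is therefore analytic in $(W,B,\Pi,\bar g)$ near $\bar g=0$.

The unknowns $(B_1,\Pi)$ obey $B(0)=\Lambda\kappa$ and $\int ds/\bar\rho=1$. At $\bar g=0$, the first equation does not involve $\Pi$, and the integral in the second is proportional to $\Pi^{-1/2}$. The Jacobian is triangular and invertible. The implicit function theorem, applied on a compact range of $\Lambda$, completes the proof of Result 4.

## Appendix F: The critical end point

**Equation of state.** Set $V=1$ and rescale

$$
\Gamma=G\sqrt\eta,\qquad W=1+\eta p,\qquad B=\tfrac12\sqrt\eta\,q,\qquad q(1)=k .
$$

Result 4 covers $G\le1$ for small $\eta$, so let $1\le G\le G_{\max}$. By Appendix D(c),

$$
1-C=\eta\Big(1+\frac{q^2}2\Big)+o(\eta),\qquad\frac S{\sqrt\eta}=q\Big[1-\eta\Big(1+p+\frac{q^2}2\Big)+o(\eta)\Big].
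$$

Integrating (8) backward gives

$$
p=-Gk(1-s)+O(\eta),\qquad q=k-\eta G\Big(1+\frac{k^2}2\Big)(1-s)+o(\eta).
$$

Hence $\kappa=\sqrt\eta\,[k+O(\eta)]$, and the condition $\Lambda=B(0)/\kappa$ becomes

$$
\Lambda(k)=\frac12\big[1+\eta\,\Phi(k)+o(\eta)\big],\qquad\Phi(k)=1+\frac{k^2}2-\frac{3Gk}4-\frac G{2k}.\tag{F1}
$$

These expansions hold with all derivatives in $k$ and $G$, uniformly on compact subsets of $k>0$.

The function $\Phi'$ is strictly convex, since $\Phi'''=3G/k^4$. Its minimum is $\frac32G^{1/3}-\frac34G$, attained at $k=G^{1/3}$. This minimum has a simple zero at $G=\sqrt8$, where $k=\sqrt2$ and $\Phi=-2$.

On any fixed, sufficiently large compact range of $k$, the same structure persists for small $\eta$. There is a threshold $G_c\to\sqrt8$ such that $\Lambda'(k)>0$ for $G<G_c$, while $\Lambda(k)$ has exactly two turning points for $G>G_c$.

**Global uniqueness.** For $\eta\le1/2$, Appendix D(b) gives $1-c_V^2\ge\eta$. Condition (E3) then holds for $k\le1/(2G)$ and for $k\ge2G$. Two distinct ground states at the same $\Lambda$ must both violate (E3), so both lie in the compact range between these values.

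For $G<G_c$ this is impossible, because $\Lambda(k)$ is strictly increasing there. Analyticity follows from $\Lambda'(k)>0$ inside the range, and from Appendix E outside it.

**Coexistence.** Let $G>G_c$. The preceding argument still gives uniqueness for $\Lambda$ outside the interval between the two turning values.

For $\Lambda$ inside this interval, all ground states have $k$ in a fixed compact range. To see this, note that solutions with a fixed small or large $k$ are ground states by (E3), and their values of $\Lambda$ bracket the interval. Monotonicity in $\Lambda$ then bounds $\kappa$ on both sides, and $\Lambda\kappa\le B_1\le\Lambda\kappa+\Gamma$ bounds $k$.

There are thus three candidates, $k_-<k_0<k_+$. Along the curve of solutions, stationarity gives $d\mathcal E_0=-\frac12\kappa^2d\Lambda$. The energy difference between two solutions at the same $\Lambda$ is therefore $\int[\Lambda(k)-\Lambda]\,\kappa\,d\kappa$.

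This shows that $k_0$ lies above both other solutions in energy. The difference $\mathcal E_0(k_+)-\mathcal E_0(k_-)$ decreases strictly with $\Lambda$ and changes sign once.

To leading order, coexistence requires $\int_{k_-}^{k_+}(\Phi-\Phi_t)\,k\,dk=0$. The integrand is a cubic polynomial, and the areas balance when it is odd about its inflection point $k=G/2$. This gives $\Phi_t=-G^2/4$ and

$$
2k\,(\Phi-\Phi_t)=\Big(k-\frac G2\Big)(k^2-Gk+2),\qquad k_\pm=\frac{G\pm\sqrt{G^2-8}}2 .
$$

Equations (11) and (12) follow.

**Fixed $\Gamma/V$.** As $\omega_R\to0$, the nonnegative function $T$ tends to zero for each $c<1$. Minimizers of (B1) therefore converge weakly, along subsequences, to minimizers of the problem with $T=0$ and $C^2+S^2\le1$.

In that problem, put $dx=\frac12(1-C)\,ds$ and $u\,dx=\frac12S\,ds$, so that $\int u^2dx\le1-X$. Appendix A then applies with integrals in place of sums and $\nu^2=1/3$. The limiting order parameter is zero below the line (4) and bounded away from zero above it.

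For small $\omega_R$, the ground-state values of $\kappa$ consequently avoid a fixed open interval, for all $0\le\Lambda\le V$. They lie below it on one side of the line and above it on the other, outside a shrinking neighborhood of the line. Since $\kappa$ is monotone in $\Lambda$, it must jump within that neighborhood. This completes the proof of Result 5.
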